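\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newcommand{\X}{\mathsf{X}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eptl}{\mathcal{E}\mathsf{PTL}}

\title{\bf Fusion in the periodic Temperley-Lieb algebra\\ at non-generic parameters and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
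The modules $\X_{k,\ell,x,y,z}(N)$ of Ikhlef and Morin-Duchesne describe the fusion of two standard modules of the periodic Temperley-Lieb algebra. For generic $q$ and $z$, they are direct sums of standard modules. We find the necessary and sufficient condition for this decomposition, with no genericity assumption, and we determine the irreducible quotients. We obtain the indecomposable summands for all $k,\ell,x,y,z$ if $q$ is not a root of unity. At each root of unity, we obtain them for all but finitely many values of $xy$ and $x/y$. We also prove a conjectured formula for an eigenvector component, and deduce from it Jordan cells of unbounded rank.
\end{abstract}

\tableofcontents

\section{Introduction}

A bulk connectivity operator of a critical loop model corresponds to a standard module $\W_{k,x}(N)$ of the enlarged periodic Temperley-Lieb algebra $\eptl_N(\beta)$, where $\beta=-q-q^{-1}$. To describe the product of two such operators, Ikhlef and Morin-Duchesne \cite{IMD22} introduced modules $\X_{k,\ell,x,y,z}(N)$, built on link states with two marked points. Their main theorem states that, for $q$ not a root of unity, $z$ generic and $d=k-\ell\ge0$,
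\begin{equation}\label{eq:generic}
\X_{k,\ell,x,y,z}(N)\simeq \W_{d,z}(N)\oplus\bigoplus_{m=d+1}^{N/2}\ \bigoplus_{\omega^{2m}=z^{2d}}\W_{m,\omega}(N).
\end{equation}
The excluded values matter in physics. Percolation and dense polymers have $q$ a root of unity, and the vacuum channel has a non-generic $z$.

Less is known at these values. For $k=\ell=0$ and $q$ not a root of unity, an indecomposable summand with three composition factors was found in \cite{IMD22}, on the basis of a conjecture. The same authors worked out this case in \cite{IMD24}, leaving other defect numbers open. They later defined a fusion bifunctor for all $q$ \cite{IMD25}. Ikhlef \cite{I26} studied it for $q$ not a root of unity, and computed the products of degenerate irreducible modules, as well as the quotients of the product of two irreducible standard modules at generic central characters. We know of no earlier decomposition of $\X_{k,\ell,x,y,z}(N)$ with defects at non-generic $z$, or at roots of unity.

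\paragraph{Summary of the results.}
The structure is governed by a product of linear factors. Write $E(n)=\{1-n,3-n,\dots,n-1\}$, which is empty for $n\le0$, and set
\begin{equation}\label{eq:g}
g_m(\omega)=\prod_{j\in E(m-k+\ell)}\big(xy^{-1}+\omega q^j\big)\prod_{j\in E(m-k-\ell)}\big(xy+\omega q^j\big).
\end{equation}
Theorem~\ref{thm:split} gives the exact set of parameters for which \eqref{eq:generic} holds, in terms of the numbers of vanishing factors in \eqref{eq:g}. Theorem~\ref{thm:structure} gives the irreducible quotients for all parameters. It also gives the indecomposable summands for every $q$ and $z$, provided that $xy^{\pm1}\notin\pm q^{N/2+\mathbb Z}$. Theorem~\ref{thm:nonroot} removes this proviso if $q$ is not a root of unity. Lastly, we prove Conjecture~1 of \cite{IMD22}, of which we know no earlier proof.

There are two limitations. At a root of unity with $xy$ or $x/y$ in $\pm q^{N/2+\mathbb Z}$, we do not always determine the indecomposable summands. Moreover, at the special values $k=\ell$, $q^2=z^2=-1$, our theorems concern the family of modules of all sizes up to $N$, rather than a single size.

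\paragraph{Related ideas.}
Our main tool is a homomorphism from $\X_{k,\ell,x,y,z}(N)$ to a module induced from the ordinary Temperley-Lieb algebra. Such induced modules were studied in \cite{BSA18}. We build the homomorphism by laying arcs over the diagrams, an operation related to the arc insertion of \cite{AS17} and the defects of \cite{BGJST18}. The finite-dimensional algebra that we use is a quotient of an uncoiled algebra of \cite{LRMD23}. Our couplings are lattice analogues of the Feigin-Fuchs fusion polynomials \cite{FF82}, and Proposition~\ref{prop:recursion} is modelled on Zamolodchikov's recursion \cite{Z84}. The detection of Jordan cells through poles of eigenvectors appears in \cite{MDSA13,IMD22}.

\paragraph{Outline of the paper.}
Section~\ref{sec:background} collects the facts that we need on standard modules. In Section~\ref{sec:fusion}, we construct the fused modules and the homomorphism. The three theorems are stated and proved in Section~\ref{sec:structure}, except for one case of Theorem~\ref{thm:split}, which is treated in Appendix~\ref{sec:singular}. Section~\ref{sec:jordan} deals with Jordan cells, and Section~\ref{sec:conclusion} describes what remains open.

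\section{Periodic diagrams and standard modules}\label{sec:background}

We fix $N\ge3$ and $q^{1/2}\in\C^\times$. We denote by $p$ the order of $q^2$, with $p=\infty$ if $q$ is not a root of unity, and write $\{n\}=q^n-q^{-n}$ and $\{n\}!=\{1\}\{2\}\cdots\{n\}$. Since $\X_{k,\ell,x,y,z}\simeq\X_{\ell,k,y,x,1/z}$ \cite{IMD22}, we assume that $d=k-\ell\ge0$, with $N/2-d\in\mathbb Z_{\ge0}$.

\subsection{Diagrams and families of modules}

Let $\cL(N',N'')$ be the span of the annular diagrams with $N'$ outer and $N''$ inner nodes, so that $\eptl_N(\beta)=\cL(N,N)$. The diagram $c_j^\dagger$ creates an arc on the outer nodes $j,j+1$, and $c_j$ joins the inner nodes $j,j+1$. For $j=0$, the arc crosses the dashed line between the last and first nodes. We have $e_j=c_j^\dagger c_j$. In the rotation $\Omega$, each strand moves one step clockwise on its way out.

A crossing stands for $q^{1/2}$ times the smoothing in which a walker on the upper strand turns left, plus $q^{-1/2}$ times the other smoothing. The braid transfer matrices $F$ and $\bar F$ are non-contractible loops passing over and under all strands. They commute with all diagrams, as does the full rotation $T=\Omega^{N'}$. Turning the cylinder upside down by a half-turn defines an anti-involution $D\mapsto D^*$, which fixes $\Omega$ and exchanges $c_0^\dagger$ and $c_0$.

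Following \cite{GL98,IMD25}, a \emph{family} $\M$ is a collection of spaces $\M(N')$, with $N'\le N$ and $N'\equiv N \bmod 2$, on which all these diagrams act. Homomorphisms commute with all diagrams. The dual family $\M^\vee$ is defined using $*$.

\subsection{The results of Graham and Lehrer}\label{sec:GL}

The standard family $\W_\lambda$, with \emph{label} $\lambda=(m,\omega)$, is generated by $u\in\W_\lambda(2m)$ subject to $c_ju=0$ and $\Omega u=\omega u$. For $m=0$, the relation is $Fu=(\omega+\omega^{-1})u$. The elements $F$, $\bar F$ and $T$ act as
\begin{equation}\label{eq:central}
\omega q^m+\omega^{-1}q^{-m},\qquad \omega q^{-m}+\omega^{-1}q^{m},\qquad \omega^{2m}.
\end{equation}
We write $\cW_m$ for the same family with $\omega$ an indeterminate. It is free over $\C[\omega^{\pm1}]$, or over $\C[\omega+\omega^{-1}]$ if $m=0$.

The link states form a basis. We call $(c_0^\dagger)^nu$ the \emph{nested} state. Every other link state lies in the image of some $c_j^\dagger$ with $j\neq0$. The Gram form is defined by $D^*D'u=\langle Du,D'u\rangle u$, and the quotient $\I_\lambda$ by its radical is irreducible and self-dual.

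A \emph{link} $\lambda\to\mu$ of sign $\sigma$ and length $n=m'-m\in\mathbb Z_{>0}$ is a pair
\begin{equation}\label{eq:link}
\lambda=(m,\eps q^{\sigma m'}),\qquad \mu=(m',\eps q^{\sigma m}),\qquad \eps,\sigma\in\{\pm1\},\qquad m'\le N/2.
\end{equation}
Equivalently, $(m,\omega)\to(m+n,\omega q^{-\sigma n})$ whenever $\omega^2=q^{2\sigma(m+n)}$. We use the following results of \cite{GL98}, valid over any field of characteristic zero; see also \cite[Section 2]{PSA22}.
\begin{itemize}
\item[(G1)] Each link gives a homomorphism $G_{\lambda\mu}:\W_\mu\to\W_\lambda$, $u\mapsto\Gamma_{\lambda\mu}u$. Here $\Gamma_{\lambda\mu}$ is $(c_0^\dagger)^n$ plus a combination of diagrams $c_j^\dagger D$ with $j\ne0$, whose coefficients are Laurent polynomials in $q^{1/2}$. (The coefficients in \cite[Theorem 3.4]{GL98} are monomials times forest polynomials, and the forest polynomial of the nested state is $1$.)
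\item[(G2)] The composition factors of $\W_\lambda$ are $\I_\lambda$ and the $\I_\mu$ with $\mu$ reachable from $\lambda$ by a chain of links. Each occurs once.
\item[(G3)] The Gram determinant of $\W_{m,\omega}(N')$ is $\pm\prod_{m<m'\le N'/2}(\omega^2+\omega^{-2}-q^{2m'}-q^{-2m'})^{\dim\W_{m',1}(N')}$.
\end{itemize}
By (G1), the maps $G_{\lambda\mu}$ preserve the coefficient of the nested state, so their compositions are non-zero. By (G2), the radical of $\W_\lambda$ is therefore the sum of the images of the $G_{\lambda\mu}$, and $\mathrm{Hom}(\W_\mu,\W_\lambda)=\C G_{\lambda\mu}$ for each link.

Suppose that $q$ is not a root of unity, and let $\tilde u=P_{2m'}(c_0^\dagger)^nu$, with $P_{2m'}$ the Jones-Wenzl projector. At $\omega=\eps q^{\sigma m'}$, we have $\tilde u=\Gamma_{\lambda\mu}u$ \cite[Section 2.5]{IMD22}. Iterating \cite[Proposition B.2]{IMD22} gives, for all $\omega$,
\[
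\langle\tilde u,\tilde u\rangle=\prod_{i=m+1}^{m'}\frac{\{i+m\}\{i-m\}}{\{2i\}\{2i-1\}}\big(\omega^2+\omega^{-2}-q^{2i}-q^{-2i}\big).
\]
At $\omega=\eps q^{\sigma m'}$, the last bracket equals $\{m'+i\}\{m'-i\}$, and its derivative in $\log\omega$ is $2\sigma\{2m'\}$. The product telescopes to
\begin{equation}\label{eq:norm}
\omega\,\partial_\omega\langle\tilde u,\tilde u\rangle\big|_{\omega=\eps q^{\sigma m'}}=2\sigma\,\{n\}!\,\{n-1\}!\,.
\end{equation}

\subsection{A finite-dimensional quotient}\label{sec:quotient}

Let $\Lambda$ be the set of labels on the right side of \eqref{eq:generic}. A link that starts in $\Lambda$ ends in $\Lambda$. We call \emph{classes} the connected components of $\Lambda$ under links. Let $\cJ$ be the ideal of diagrams generated by
\begin{itemize}
\item the identity diagrams on fewer than $2d$ nodes;
\item the element $\Omega-z$ on $2d$ nodes, read as $F-z-z^{-1}$ if $d=0$;
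\item the elements $T-z^{2d}$.
\end{itemize}

\begin{Lemma}\label{lem:layers}
Suppose that $\M$ has a filtration whose layers $\M_{\le m}/\M_{\le m-1}$ are sums of copies of $\cW_m$. In $\M/\cJ\M$, each copy of $\cW_m$ is replaced by $\bigoplus_{(m,\omega)\in\Lambda}\W_{m,\omega}$.
\end{Lemma}
\begin{proof}
The generators of the first two kinds see only $\M_{\le d}$. They remove $\M_{\le d-1}$ and replace $\cW_d$ by $\W_{d,z}$. The element $T-z^{2d}$ vanishes on $\W_{d,z}$, and acts injectively on the higher layers, as $\omega^{2m}-z^{2d}$. The snake lemma then allows us to take its cokernel layer by layer.
\end{proof}

Apply this to $\cL(\,\cdot\,,N'')$, filtered by the number of through-lines. We find that $\mathcal A=\bigoplus\cL(N',N'')/\cJ$ has the basis $D\,\Pi_\lambda D'^*$. Here $\lambda\in\Lambda$, the diagrams $D,D'$ run over link states, and $\Pi_\lambda$ is the spectral projector of $\Omega$ on $2m$ nodes, with $\Pi_\lambda=1$ if $m=d$. Thus $\mathcal A$ is a cellular algebra with cell modules $\W_\lambda$. We recall two facts from \cite[Section 3]{GL96}. The blocks of a cellular algebra are obtained by grouping the cell modules that share a composition factor, so by (G2) they are our classes. The projective cover of $\I_\mu$ has dimension $\sum_\lambda[\W_\lambda:\I_\mu]\dim\W_\lambda$.

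Let $A$ be the image of $\eptl_N(\beta)$ in $\mathcal A$. The identity on $N'<N$ nodes factors through $N'+2$ nodes, by a zigzag if $N'>0$, and by a loop of non-zero weight if $N'=0$. Hence $\M\mapsto\M(N)$ is an equivalence from $\mathcal A$-modules to $A$-modules, unless $d=0$ and $\beta=z+z^{-1}=0$. We work with families from now on. Apart from this exception, all statements hold equally for the modules $\M(N)$.

\section{Fusion on a pair of pants}\label{sec:fusion}

\subsection{The fused modules}

Consider a disc with two holes $\pa$ and $\pb$, carrying $2k$ and $2\ell$ nodes, and with $N'$ nodes on its perimeter $\pc$. We view it as a sphere with three holes. A \emph{cap} is an arc joining two neighbouring nodes of a hole, parallel to its boundary. A \emph{click} drags all the endpoints on a hole by one position, counterclockwise as seen on the sphere. Thus $\Omega$ is a click at $\pc$.

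Let $\Z(N')$ be the span of the diagrams on this surface, with the usual rules for crossings and contractible loops, and with the following relations. A cap at $\pa$ or $\pb$ gives zero. A click at $\pa$ or $\pb$ gives a factor $x$ or $y$. A loop around $\pa$ or $\pb$, if that hole has no nodes, gives $x+x^{-1}$ or $y+y^{-1}$. The family $\Z$ is the diagrammatic fusion product of $\W_{k,x}$ and $\W_{\ell,y}$ of \cite{IMD25}.

Call a diagram \emph{reduced} if it has no crossings, caps or closed loops. By the classification of curves on a pair of pants \cite[Section 1.2]{PH92}, a reduced diagram $v_m$ with $2m$ outer nodes is unique up to clicks, and different numbers of clicks give different diagrams. Its arcs are as follows.
\begin{itemize}
\item For $m\ge k+\ell$: all nodes of $\pa$ and $\pb$ are joined to $\pc$, and $m-k-\ell$ \emph{through-arcs} separate $\pa$ from $\pb$.
\item For $d\le m\le k+\ell$: there are $k+\ell-m$ arcs $\pa\pb$, $m+d$ arcs $\pa\pc$ and $m-d$ arcs $\pb\pc$.
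\item For $m\le d$: all nodes of $\pb$ and $\pc$ are joined to $\pa$, and $d-m$ arcs go from $\pa$ to itself around $\pb$.
\end{itemize}
It follows that $\Z$ has a filtration with one layer $\cW_m$ for each $m$, generated by $v_m$. We set
\begin{equation}
\X=\Z/\cJ\Z .
\end{equation}
By Lemma~\ref{lem:layers}, $\X$ is filtered by the $\W_\lambda$ with $\lambda\in\Lambda$, each occurring once.

The module $\X(N)$ is $\X_{k,\ell,x,y,z}(N)$. Indeed, the rules of \cite[Section 3.2]{IMD22} turn every diagram into a multiple of a link state, and they respect the relations above. They therefore define a surjection from $\Z(N)$ to $\X_{k,\ell,x,y,z}(N)$. This map kills $\cJ\Z$: in that module, joining two defects of $\pa$ gives zero, the lowest layer is $\W_{d,z}$, and $\Omega^N=z^{2d}$. Finally, the dimension computed in \cite[Section 4.1]{IMD22} is that of $\X(N)$.

\subsection{A homomorphism to an induced module}

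Let $\widehat\Pm$ be the family generated by $\hat v_{N/2}\in\widehat\Pm(N)$ subject to $c_j\hat v_{N/2}=0$ for $j\ne0$. A basis is given by the diagrams whose inner arcs are nested across the dashed line. Thus $\widehat\Pm$ has one layer $\cW_m$ for each $m$, generated by $\hat v_m=c_0^{N/2-m}\hat v_{N/2}$, and $c_j\hat v_m=0$ for $j\neq0$. The quotient $\Pm=\widehat\Pm/\cJ\widehat\Pm$ does not depend on $x$ and $y$, and
\begin{equation}
\Pm(N)=A\Big/\sum_{j=1}^{N-1}Ae_j .
\end{equation}

\begin{Proposition}\label{prop:theta}
For all values of the parameters, there is a homomorphism $\Theta:\Z\to\widehat\Pm$ such that
\begin{equation}\label{eq:theta}
\Theta(v_m)\equiv g_m(\Omega)\,\hat v_m \mod \widehat\Pm_{\le m-1},
\end{equation}
once each $v_m$ is suitably rotated and multiplied by a monomial in $x,y,q^{1/2}$.
\end{Proposition}

\begin{proof}
We write $\doteq$ for equality up to a signed monomial in $x,y,q^{1/2},\omega$.

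\emph{Adding an arc.} Lay a fixed arc $\gamma$ over each diagram, either (I) from $\pa$ to $\pb$, or (II) from $\pa$ to itself around $\pb$. Its ends are placed between the last and first nodes of the holes. If $\pa$ receives $r$ new nodes, we replace $(k,x)$ by $(k+r/2,\,xq^{r/2})$, and likewise for $\pb$.

This operation preserves the relations. If the old diagram has a cap at $\pa$, then fewer strands leave a collar of $\pa$ than start on it, so every smoothing has a cap. An old click now takes one strand under the $r$ new ones. Its only smoothing without a cap is a new click, with weight $q^{-r/2}$, so it still gives the factor $x$. For $k=0$, a loop around $\pa$ has two smoothings without a cap, namely a click and its inverse, with weights $q^{\mp r/2}$. Their sum is $x+x^{-1}$. We thus obtain a homomorphism $\theta$ from $\Z$ to the family with the new parameters.

By the same argument, a braid in a collar of $\pa$ or $\pb$ acts as a monomial. Up to $\doteq$, we may therefore slide the ends of $\gamma$ along the holes.

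\emph{The action on a layer.} In layer $m$, a cap at $\pc$ gives zero and a click at $\pc$ gives $\omega$. We use (II) only when $m\le k+\ell$. The arc $\gamma$ can be made disjoint from $v_m$ if $m\le k+\ell$ in case (I), and if $m\le d$ in case (II). Then $\theta$ acts on the layer as a monomial.

Otherwise $\gamma$ crosses a band of $n\ge1$ parallel arcs, once each. These are the $n=m-k-\ell$ through-arcs in case (I), and the $n=m-d$ arcs $\pb\pc$ in case (II). Draw the band horizontally, with left ends $l_1,\dots,l_n$ and right ends $r_1,\dots,r_n$ from bottom to top. Draw $\gamma$ vertically, with lower end $\gamma_-$ and upper end $\gamma_+$. If two consecutive crossings are smoothed differently, a cap appears at $\pb$ or $\pc$. Hence
\[
\theta(v_m)\doteq q^{n/2}D_L+q^{-n/2}D_R ,
\]
where $D_L$ has the connections $\gamma_-l_1$, $r_il_{i+1}$, $r_n\gamma_+$, and $D_R$ has the connections $\gamma_-r_1$, $l_ir_{i+1}$, $l_n\gamma_+$. Both are reduced. From $D_R$ to $D_L$, the $n-1$ remaining arcs of the band move their left ends up by one and their right ends down by one.

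In case (I), $\pa$ is below the band, $\pb$ is above it, and $\pc$ is at infinity. The motion just described is a click at $\pc$. The new strand of $\pa$ leaves to the right of the old ones in $D_R$, and to their left in $D_L$. This is an inverse click at $\pa$, and by symmetry there is one at $\pb$. With the new twists, $D_L=\omega(qxy)^{-1}D_R$.

In case (II), $\pb$ is on the left, $\pc$ is on the right, and $\pa$ is at infinity. The motion is a click at $\pb$ and a click at $\pc$. The arcs $\pa\pb$ lose the end $\gamma_+$ and gain the end $\gamma_-$, which is an inverse click at $\pa$. Thus $D_L=\omega y(qx)^{-1}D_R$.

Up to $\doteq$, the map $\theta$ therefore acts on the layer as
\[
xy+\omega q^{n-1}\quad\text{in case (I)},\qquad\qquad xy^{-1}+\omega q^{n-1}\quad\text{in case (II)}.
\]

\emph{Iteration.} We apply (I) until $k+\ell\ge N/2$. Each step lowers $n$ by one, multiplies $xy$ by $q$, and leaves $d$ and $x/y$ unchanged. The successive factors are $\doteq xy+\omega q^{n-1-2i}$ for $0\le i<n$, which is the second product in \eqref{eq:g}. We then apply (II) until $d\ge N/2$. This gives the first product in the same way.

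In the final family, all outer nodes of $v_{N/2}$ are joined to $\pa$. After a rotation, $c_jv_{N/2}=0$ for $j\ne0$, and each $c_0^{N/2-m}v_{N/2}$ is reduced. The map $\hat v_{N/2}\mapsto v_{N/2}$ is thus an isomorphism on each layer, and identifies this family with $\widehat\Pm$. Composing all the maps and absorbing the monomials into the $v_m$ gives \eqref{eq:theta}.
\end{proof}

We keep this normalisation of the $v_m$ from now on.

\section{The structure of the fused modules for arbitrary parameters}\label{sec:structure}

By Section~\ref{sec:quotient}, we have $\X=\bigoplus_B\X_B$, where $B$ runs over the classes and $\X_B$ is filtered by the $\W_\lambda$ with $\lambda\in B$. For $\lambda=(m,\omega)$, let $\nu_\lambda$ be the number of vanishing factors in $g_m(\omega)$. To the link \eqref{eq:link}, we attach the \emph{coupling}
\begin{equation}\label{eq:R}
R_{\lambda\mu}=\prod_{(s,t)}\ \prod_{j\in E(m'-\max(m,s))}\Big(t+\eps q^{\sigma(\min(m,s)+j)}\Big),
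\end{equation}
where $(s,t)$ runs over the two pairs $(k-\ell,x/y)$ and $(k+\ell,xy)$. A comparison of exponents shows that the factors of $g_{m'}(\eps q^{\sigma m})$ are those of $g_m(\eps q^{\sigma m'})$ together with those of $R_{\lambda\mu}$. In particular, $R_{\lambda\mu}$ has $\nu_\mu-\nu_\lambda$ vanishing factors.

A class is \emph{singular} if $p<\infty$ and both $F$ and $\bar F$ have eigenvalues in $\{2,-2\}$ on it. By \eqref{eq:central}, this means that $\omega^2=q^{2m}=q^{-2m}$. Such a class is a chain $\lambda_i=(m_0+ip,\,\omega_0q^{ip})$, $i=0,1,\dots$, in which any two labels are linked with both signs.

\begin{Theorem}\label{thm:split}
Let $q,x,y,z\in\C^\times$ be arbitrary. We have $\X_B\simeq\bigoplus_{\lambda\in B}\W_\lambda$ if and only if
\begin{itemize}
\item[\rm(a)] $R_{\lambda\mu}=0$ for every link in $B$, and
\item[\rm(b)] if $B$ is singular and has at least three labels, then $\nu_{\lambda_2}\ge\nu_{\lambda_0}+3$.
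\end{itemize}
Thus \eqref{eq:generic} holds if and only if every class satisfies {\rm(a)} and {\rm(b)}.
\end{Theorem}

\begin{Theorem}\label{thm:structure}
Let $q,x,y,z\in\C^\times$ be arbitrary.
\begin{itemize}
\item[\rm(i)] The head of $\X$ is the sum of the $\I_\lambda$, each taken once, over the $\lambda\in\Lambda$ such that $R_{\lambda\mu}=0$ for every link $\lambda\to\mu$.
\item[\rm(ii)] The number of indecomposable summands of $\X_B$ is at most the number of connected components of $B$ under the links with non-zero coupling.
\item[\rm(iii)] If no coupling vanishes in $B$, and only one label $\mu\in B$ has no outgoing link, then $\X_B$ is the projective cover of $\I_\mu$ over $\mathcal A$.
\item[\rm(iv)] If $xy^{\pm1}\notin\pm q^{N/2+\mathbb Z}$, then $\X\simeq\Pm$, and the indecomposable summands of $\X$ are exactly the $\X_B$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:nonroot}
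Suppose that $q$ is not a root of unity. Each class has one or two labels. In the first case, $\X_B$ is an irreducible standard module. The classes with two labels are the links \eqref{eq:link} with
\[
m=d,\quad z=\eps q^{\sigma m'},\qquad\text{or}\qquad m>d,\quad z^{2d}=\eps^Nq^{2\sigma mm'}.
\]
For such a class, $\X_B\simeq\W_\lambda\oplus\W_\mu$ if $R_{\lambda\mu}=0$. Otherwise $\X_B$ is the projective cover of $\I_\mu$. It is then uniserial with Loewy diagram $\I_\mu\to\I_\lambda\to\I_\mu$, and both $F$ and $\bar F$ have Jordan cells of rank two on it.
\end{Theorem}

For $k\ne\ell$, one value of $z$ can thus produce several reducible summands, arising from different factorisations of $mm'$.

\subsection{Highest covectors and couplings}

A \emph{highest covector} of weight $\lambda=(m,\omega)$ on a family $\M$ is a homomorphism $\W_\lambda\to\M^\vee$. Equivalently, it is a linear form $\xi$ on $\M(2m)$ with $\xi c_j^\dagger=0$ for all $j$ and $\xi\Omega=\omega\xi$, or $\xi F=(\omega+\omega^{-1})\xi$ if $m=0$.

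Let $\xi_m:\Z(2m)\to\C[\omega^{\pm1}]$ be the coefficient of $v_m$ in layer $m$, and let $\xi_\lambda$ be its value at $\omega$. A highest covector of weight $\lambda$ vanishes on the lower layers. Hence $\xi_\lambda$ spans the space of these covectors on $\Z$, and also on $\X$ if $\lambda\in\Lambda$.

\begin{Lemma}\label{lem:coupling}
For every link, $\xi_\lambda\,\Gamma_{\lambda\mu}^*=R_{\lambda\mu}\,\xi_\mu$.
\end{Lemma}
\begin{proof}
By (G1), the left side is a highest covector of weight $\mu$. It thus equals $\rho\,\xi_\mu$, where $\rho$ is a Laurent polynomial in $x$ and $y$. Define $\hat\xi_\lambda$ on $\widehat\Pm$ in the same way as $\xi_\lambda$. Only the nested term of $\Gamma_{\lambda\mu}^*$ survives on $\hat v_{m'}$, so $\Gamma^*_{\lambda\mu}\hat v_{m'}=\hat v_m$ and $\hat\xi_\lambda\Gamma^*_{\lambda\mu}=\hat\xi_\mu$. Composing with $\Theta$ gives $g_m(\eps q^{\sigma m'})\,\rho=g_{m'}(\eps q^{\sigma m})$. Since the first factor is a non-zero Laurent polynomial in $x,y$, we have $\rho=R_{\lambda\mu}$.
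\end{proof}

\subsection{Irreducible quotients and indecomposable summands}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) By duality, a homomorphism $\X\to\I_\lambda$ is a homomorphism $\W_\lambda\to\X^\vee$ that kills the radical. The radical is the sum of the images of the $G_{\lambda\mu}$. Such a map therefore exists, and is unique up to a scalar, precisely when $\xi_\lambda\Gamma^*_{\lambda\mu}=0$ for all links $\lambda\to\mu$. Lemma~\ref{lem:coupling} gives the claim.

(ii) Write $\X_B$ as a direct sum of non-zero subfamilies. By uniqueness, each $\xi_\lambda$ is non-zero on exactly one summand. By Lemma~\ref{lem:coupling}, this summand is the same for $\lambda$ and $\mu$ if $R_{\lambda\mu}\neq0$. Every summand has an irreducible quotient, and so supports some $\xi_\lambda$. The bound follows.

(iii) By (i), the head of $\X_B$ is $\I_\mu$, so $\X_B$ is a quotient of the projective cover. By (G2), this cover has dimension at most $\sum_{\lambda\in B}\dim\W_\lambda=\dim\X_B$.

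(iv) If $B=\{\lambda\}$, then $\X_B\simeq\W_\lambda\simeq\Pm_B$. Otherwise each label $(m,\omega)$ of $B$ belongs to a link, so $\omega\in\pm q^{N/2+\mathbb Z}$ and $g_m(\omega)\ne0$. The map $\X_B\to\Pm_B$ induced by $\Theta$ is then an isomorphism on each layer. No coupling vanishes, so $\X_B$ is indecomposable by (ii).
\end{proof}

\subsection{A recursion for the projections on standard modules}

We now replace $q^{1/2}$ by $q^{1/2}e^{h/2}$, with $h$ a formal variable, and keep $x$ and $y$ fixed. For $\lambda=(m,\omega)\in\Lambda$, we define $\pi_\lambda(w):\Z\to\W_{m,\omega e^w}$, over the fraction field of $\C[[h,w]]$, by
\begin{equation}\label{eq:pi}
\big\langle Du,\pi_\lambda(w)v\big\rangle=\xi_m(D^*v).
\end{equation}
The Gram form is non-degenerate by (G3), so this is well defined. It is a homomorphism, it kills $\Z_{\le m-1}$, and it sends $v_m$ to $u$.

\begin{Proposition}\label{prop:recursion}
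There is a linear map $\pi^{\rm reg}_\lambda$, with entries in $\C[[h,w]]$, such that
\begin{equation}\label{eq:recursion}
\pi_\lambda(w)=\pi_\lambda^{\rm reg}(w)+\sum_{\lambda\to\mu}\frac{\sigma R_{\lambda\mu}}{2\,\{n\}!\,\{n-1\}!}\ \frac{G_{\lambda\mu}\,\pi_\mu(\sigma mh)}{w-\sigma m'h}.
\end{equation}
The sum runs over the links at $h=0$, counted with their signs, and its terms are evaluated at $qe^h$.
\end{Proposition}
\begin{proof}
By (G3), the Gram determinant is a unit times a product of powers of the forms $w-\sigma m'h$, one for each link. Since $qe^h$ is not a root of unity, the radical at $w=\sigma m'h$ is the irreducible module $\W_{m',\eps(qe^h)^{\sigma m}}$. Its dimension equals the order of the zero of the determinant. The inverse Gram matrix thus has a simple pole there, whose residue takes values in the radical. Weierstrass division and partial fractions give an expansion of the form \eqref{eq:recursion}, and it remains to find the residues.

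Each residue is a homomorphism from $\Z$ to this radical. The radical is self-dual and highest covectors are unique, so the residue is $c\,G_{\lambda\mu}\pi_\mu(\sigma mh)$ for some scalar $c$. Now take $v=v_{m'}$ and $Du=\tilde u$ in \eqref{eq:pi}, and let $w\to\sigma m'h$. The right side tends to $R_{\lambda\mu}$ by Lemma~\ref{lem:coupling}. On the left, $\pi_\lambda(w)v_{m'}$ is $c\,\tilde u/(w-\sigma m'h)$ plus a regular term. The regular term does not contribute, because $\tilde u$ tends to a vector of the radical. Hence $c\,\partial_w\langle\tilde u,\tilde u\rangle=R_{\lambda\mu}$, and \eqref{eq:norm} gives $c$.
\end{proof}

\subsection{Decompositions into standard modules}

We call $\lambda$ \emph{retractable} if, at $h=0$, some homomorphism $\Z\to\W_\lambda$ sends $v_m$ to $u$. Such a map factors through $\X_B$. If all labels of $B$ are retractable, the sum of these maps is an isomorphism on each layer, so $\X_B\simeq\bigoplus_{\lambda\in B}\W_\lambda$.

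The product $\{n\}!\{n-1\}!$ vanishes at $h=0$ to order $o(n)=\lfloor n/p\rfloor+\lfloor(n-1)/p\rfloor$.

\begin{Lemma}\label{lem:regular}
Let $U\subset\Lambda$ contain the end of every link that starts in $U$. Suppose that $\nu_\mu-\nu_\lambda>o(n)$ for all these links. For each $\lambda=(m,\omega)\in U$, the residues in \eqref{eq:recursion} are then divisible by $h$, the map $\pi_\lambda(w)|_{h=0}$ is regular at $w=0$, and $\lambda$ is retractable. Moreover, $\pi_\lambda(\pm m_0h)$ has entries in $\C[[h]]$ for $0\le m_0<m$.
\end{Lemma}
\begin{proof}
We use descending induction on $m$. The coupling $R_{\lambda\mu}$ is divisible by $h^{\nu_\mu-\nu_\lambda}$, and $\pi_\mu(\sigma mh)$ has entries in $\C[[h]]$ by induction. The residues are therefore divisible by $h$. At $h=0$ only $\pi^{\rm reg}_\lambda$ remains, and its value at $w=0$ is a retraction. At $w=\pm m_0h$, each denominator in \eqref{eq:recursion} is a non-zero multiple of $h$, which gives the last claim.
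\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose that $\X_B\simeq\bigoplus\W_\lambda$. By uniqueness, $\xi_\lambda$ factors through the projection on $\W_\lambda$, so each label is retractable. The family $\W_\lambda$ has no non-zero highest covector of weight $\mu$ with $m'>m$. Lemma~\ref{lem:coupling} then gives (a).

Conversely, assume (a), and suppose that $B$ is not singular. Then $\nu$ increases along every link. By Lemma~\ref{lem:regular}, it suffices to refine a link $\lambda\to\mu$, of sign $\sigma$ and length $n$, into a chain of $o(n)+1$ links. For $p=\infty$, there is nothing to do.

If $n=ip+n_0$ with $0<n_0<p$, we take links of sign $\sigma$ and of lengths $n_0,\,p-n_0,\,n_0,\dots$. They exist because $q^{2p}=1$, and they reach $\mu$ after $2i+1=o(n)+1$ steps.

If $n=ip$, then $\omega^2=q^{2\sigma m}$, and $p\nmid2m$ because $B$ is not singular. Choose $0<n_0<p$ with $n_0\equiv-2m\bmod p$. Then $\omega^2=q^{-2\sigma(m+n_0)}$, and we take links of sign $-\sigma$ and of lengths $n_0,\,p-n_0,\dots$. Since $q^n=q^{-n}$, they reach $\mu$ after $2i=o(n)+1$ steps.

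For singular classes satisfying (a), we show in Appendix~\ref{sec:singular} that all labels are retractable if and only if (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonroot}]
An equality $\omega=\eps q^r$ determines $\eps$ and $r$, so a label has at most one linked partner. The list of classes follows from the definition of $\Lambda$. The two cases are given by Theorem~\ref{thm:split} and Theorem~\ref{thm:structure}(iii). In the second case, $\X_B$ has the head $\I_\mu=\W_\mu$ and the radical $\W_\lambda$, so it is uniserial by (G2).

For the Jordan cells, let $z$ vary. The eigenvalues of $F$ and $\bar F$ separate the classes, so $\X_B$ deforms holomorphically as a summand with two standard factors. Let $f_\lambda,f_\mu$ be the eigenvalues of $F$ on these factors. Their twists vary at the rates $\mathrm d\log\omega/\mathrm d\log z=d/m$ and $d/m'$, where $d/m$ is read as $1$ if $m=d$. These rates are non-negative and distinct, because $d=0$ forces $m=0$. Also $\omega q^{\pm m}\ne\pm1$. By \eqref{eq:central}, $f_\mu-f_\lambda$ has a simple zero. If $F$ were scalar on $\X_B$, the idempotent $(F-f_\lambda)/(f_\mu-f_\lambda)$ would have a limit, and it would split $\X_B$. Since $(F-f_\lambda)(F-f_\mu)=0$, there are cells of rank two. The same argument applies to $\bar F$.
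\end{proof}

Condition (b) does not follow from (a). Take $q=\pm1$, $k=\ell=0$, $x=y=\sqrt{-1}$, $z=1$ and $N=4$. Then $\nu_{m,\pm1}=m$, so all couplings vanish. The singular class $\{(0,1),(1,q),(2,1)\}$ violates (b), so \eqref{eq:generic} fails. In particular, the bound in Theorem~\ref{thm:structure}(ii) is not always attained.

\section{Jordan cells of the braid transfer matrix}\label{sec:jordan}

Set $k=\ell=0$, $N=2n$ and $\alpha=z+z^{-1}$. Let $v$ be the link state with the $n$ through-arcs $j\leftrightarrow 2n+1-j$, and with $\pb$ on the side of the dashed line. Let $\delta$ be the coefficient, in the link state basis, of the nested state of the submodule $\W_{0,z}(N)$. For generic $q$ and $z$, let $\psi_\eps$ be the projection of $v$ on the eigenspace of $F$ with eigenvalue $f=\eps(q^n+q^{-n})$. The following formula is Conjecture~1 of \cite{IMD22}, with its factors regrouped.

\begin{Proposition}\label{prop:conjecture}
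We have
\[
\delta(\psi_\eps)=\frac{\rho}{2\,(q^n+q^{-n}-\eps\alpha)\,(\{n-1\}!)^2},\qquad
\rho=\prod_{j\in E(n)}\big(q^jy+q^{-j}y^{-1}+\eps(x+x^{-1})\big).
\]
\end{Proposition}
\begin{proof}
For $m>0$, no smoothing of $Fv_m$ or $\bar Fv_m$ has a loop around both holes. Indeed, a loop around $\pa$ contains the piece of the added circle that faces $\pa$, and so it closes along the through-arc nearest to $\pa$. Hence $\alpha$ enters the matrices of $F$ and $\bar F$ only through their diagonal block on $\W_{0,z}$, which is $\alpha$ times the identity.

Let $\psi=\psi^++\psi^0$ be an eigenvector with label $(m,\omega)$, $m>0$. Here $\psi^0\in\W_{0,z}$, and $\psi^+$ is a combination of states with through-arcs, which we take independent of $\alpha$. If $f_1,f_2$ are its eigenvalues for $F,\bar F$, then $(f_1-\alpha)\psi^0$ and $(f_2-\alpha)\psi^0$ are both independent of $\alpha$. Thus $\psi^0=0$ unless $f_1=f_2$, that is, unless $\omega=\pm1$.

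For $\psi=\psi_\eps$, it remains to find the residue of $\psi^0$ at $\alpha=f$. The projection on $\W_{0,z}$ kills $\psi$, so $\psi^0$ is minus the projection of $\psi^+$. We apply \eqref{eq:recursion} at $h=0$, with $\lambda=(0,\eps q^n)$, $\mu=(n,\eps)$ and $z=\eps q^ne^w$. We have $\alpha-f=\eps\{n\}w+O(w^2)$ and $\xi_\mu(\psi^+)=\xi_\mu(v)$. This gives the stated formula with $\rho=\xi_\lambda(\Gamma_{\lambda\mu}^*v)$.

By Lemma~\ref{lem:coupling}, this $\rho$ is a constant times a monomial in $x,y$ times $g_n(\eps)$. So is the stated product. Both are invariant under $x\mapsto x^{-1}$ and under $y\mapsto y^{-1}$, so their ratio is constant. Only the nested term of $\Gamma^*_{\lambda\mu}$ closes $n$ loops around $\pb$ alone. Hence $y^n$ has coefficient $1$ in both, and they are equal.
\end{proof}

\begin{Proposition}
Suppose that $p<\infty$, $k=\ell$ and $xy^{\pm1}\notin\pm q^{\mathbb Z}$. For every $z$, the matrix of $F$ on $\X(N)$ has a Jordan cell of rank at least $\lfloor N/2p\rfloor$.
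\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:structure}(iv), we may take $k=\ell=0$. The maps $c_0^\dagger$ are injective and commute with $F$, so we may also take $n=rp$ with $r\ge1$. Set
\[
\chi(t)=(t-\alpha)\prod_{m=1}^n\big(t^2-(q^m+q^{-m})^2\big),\qquad \chi_1(t)=\frac{\chi(t)}{t-f}.
\]
For generic parameters, the previous proof shows that $\delta$ vanishes on the eigenspaces with $m>0$ and $\omega\neq\pm1$. Therefore
\[
\delta\circ\chi(F)=0,\qquad \delta\big(\chi_1(F)v\big)=\chi'(f)\,\delta(\psi_\eps)=\rho\,\frac{\{2n\}!}{(\{n\}!)^2}.
\]
The last fraction is a $q$-binomial coefficient, so both identities are polynomial and hold for all parameters. For $n=rp$, this coefficient is $\pm\binom{2r}{r}$, and $\rho\ne0$ by assumption. Thus $F$ has a Jordan cell whose rank is at least the multiplicity of $f=\pm2$ as a root of $\chi$. The factors with $m=p,2p,\dots,rp$ make this multiplicity at least $r$.
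\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have found the exact range of validity of \eqref{eq:generic}, and the head of the fused module for all parameters. The indecomposable summands are now known whenever $q$ is not a root of unity. At a root of unity, they are known away from finitely many values of $xy$ and $x/y$, and the fused module is then induced from the trivial module of the ordinary Temperley-Lieb algebra.

One case remains open. At a root of unity with $xy$ or $x/y$ in $\pm q^{N/2+\mathbb Z}$, a class may fail the criterion of Theorem~\ref{thm:split} without being connected by non-zero couplings. For such a class, we know the composition factors and the head of $\X_B$, and a bound on the number of its summands, but not the summands themselves. The example ending Section~\ref{sec:structure} shows that they are not simply given by the components of the graph of non-zero couplings.

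\appendix

\section{Singular classes}\label{sec:singular}

Let $B=\{\lambda_0,\lambda_1,\dots\}$ be a singular class satisfying (a), with $\lambda_i=(m_i,\omega_i)$. We abbreviate $\nu_{\lambda_i}$ and $\pi_{\lambda_i}$ to $\nu_i$ and $\pi_i$. A link $\lambda_i\to\lambda_j$ has $o(n)=2(j-i)-1$.

For one of the two pairs $(s,t)$, let $J_i=\{j\in E(m_i-s):t+\omega_iq^j=0\}$. The solutions $j$ of the required parity, if there are any, form a residue class modulo $2p$. Passing from $i$ to $i+1$ shifts this class by $p$, and extends the range by $p$ at each end. Hence $J_{i+1}=(J_i-p)\cup(J_i+p)$ if $J_i\neq\emptyset$, and $|J_{i+1}|\le1$ otherwise. The steps $r_i=\nu_i-\nu_{i-1}$ are therefore non-decreasing and at most $2$. By (a), they are at least $1$. So (b) says that $r_i=2$ for all $i\ge2$, and it fails exactly when $r_1=r_2=1$.

\paragraph{If (b) holds, all labels are retractable.}
Lemma~\ref{lem:regular} applies to $U=\{\lambda_1,\lambda_2,\dots\}$, so $\X_B/\W_{\lambda_0}\simeq\bigoplus_{j\ge1}\W_{\lambda_j}$. As $\nu_j-\nu_0\ge2j-1$, the residues of $\pi_0$ in \eqref{eq:recursion} have entries in $\C[[h]]$. At $h=0$, the map $\pi_0(w)$ thus has at most a simple pole. Its residue is a homomorphism $\Z\to\W_{\lambda_0}$ that kills $\Z_{\le m_0}$. It therefore equals $\sum_{j\ge1}b_j\,G_{\lambda_0\lambda_j}\pi_j(0)$ for some scalars $b_j$.

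We lift $G_{\lambda_0\lambda_j}$ to first order in $w$. Let $\Gamma^\pm(h)$ be the elements of (G1) for the two signs of the link. They give the same vector at $h=0$, so
\[
\tilde\Gamma=\frac{\Gamma^++\Gamma^-}{2}+\frac{w}{2m_jh}\,(\Gamma^+-\Gamma^-)
\]
is regular. In $\W_{m_0,\omega_0e^w}$, the vectors $c_i\tilde\Gamma u$ and $(\Omega-\omega_je^{m_0w/m_j})\tilde\Gamma u$ vanish at $w=\pm m_jh$. They are thus divisible by $w^2-m_j^2h^2$. At $h=0$, we obtain a homomorphism $\tilde G_j:\W_{m_j,\omega_je^{m_0w/m_j}}\to\W_{m_0,\omega_0e^w}$ over $\C[w]/(w^2)$. Then
\[
w\,\pi_0(w)-\sum_{j\ge1}b_j\,\tilde G_j\,\pi_j(m_0w/m_j)
\]
is a homomorphism modulo $w^2$. It vanishes modulo $w$ and sends $v_{m_0}$ to $wu$. Dividing it by $w$ gives a retraction for $\lambda_0$.

\paragraph{If (b) fails, $\boldsymbol{\lambda_0}$ is not retractable.}
Since $r_1=r_2=1$, only one pair $(s,t)$ has vanishing factors at $\lambda_0,\lambda_1,\lambda_2$. For this pair, $J_i=p\,(\zeta+E(\nu_0+i))$ for some $\zeta\in\mathbb Q$. Put $M_i=m_i/p$, $S=M_0-\nu_0$ and $\eta=ph$. As $0\le\nu_0<M_0+1$, we have $|S|<M_1$.

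To lowest order in $(h,w)$, we have $g_{m_i}(\omega_ie^w)=\kappa_i\prod_{b\in E(\nu_0+i)}(w+(\zeta+b)\eta)$, with $\kappa_i\ne0$. For a link $\lambda_i\to\lambda_{i+a}$ of sign $\sigma$, the leading terms in $\eta$ are therefore
\[
R=\frac{\kappa_{i+a}}{\kappa_i}\,\eta^a\prod_{b\in E(a)}(\sigma S+\zeta+b),\qquad
\{ap\}!\,\{ap-1\}!=C^a\,a!\,(a-1)!\,(2\eta)^{2a-1},
\]
where $C=q^p(\{p-1\}!)^2\neq0$. Let $\bar v_j=C^j\kappa_j^{-1}(c_0^\dagger)^{m_2-m_j}v_{m_j}$. Let $\bar\pi_i$ be $\kappa_iC^{-i}$ times the coefficient of the nested state in $\pi_i$, and set $\phi_{ij}=\bar\pi_i(\bar v_j)$, so that $\phi_{jj}=1$. The functions $\phi_{ij}$ obey \eqref{eq:recursion}, with prefactors whose leading terms are
\[
\frac{S+\sigma\zeta}{4}\quad(a=1),\qquad\qquad \frac{\sigma\big((S+\sigma\zeta)^2-1\big)}{32\,\eta}\quad(a=2).
\]
This first gives
\[
\phi_{12}(\sigma M_0\eta)=-\frac{\sigma SM_0+\zeta M_2}{8M_1\eta}+O(1).
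\]
The residues of $\phi_{02}$ are $O(1/\eta)$, and its poles lie at $w=\sigma M_1\eta$ and $w=\sigma M_2\eta$. At $h=0$, its coefficient of $w^{-2}$ is the sum of the residues times the positions of the poles. This sum is $-\frac1{16}(S^2M_0+\zeta^2M_2)+\frac1{16}M_2(S^2+\zeta^2-1)$. Thus, at $h=0$,
\begin{equation}\label{eq:phi}
\phi_{01}=\frac{S}{2w}+O(1),\qquad \phi_{12}=\frac{S}{2w}+O(1),\qquad \phi_{02}=\frac{2S^2-M_2}{16w^2}+O(1/w).
\end{equation}

From now on, $h=0$. Take the quotient of $\Z(2m_2)$ by $\Z_{\le m_0-1}$ and by the images of the $c_j^\dagger$ with $j\ne0$. Each layer $m_0\le m\le m_2$ contributes one copy of its coefficient ring. Let $f,\bar f\in\{2,-2\}$ be the eigenvalues of $F,\bar F$ on $B$, and let $V$ be the completion of this quotient at the ideal $\mathfrak m=(F-f,\bar F-\bar f,T-z^{2d})$. By \eqref{eq:central}, only three layers survive. They are generated by $\bar v_0,\bar v_1,\bar v_2$, and the forms $\bar\pi_i$ extend to $V$. On layer $i$, the element $F$ acts as $f\cosh w$, and $\tau=\frac1{2p}\log(T/z^{2d})$ acts as $M_iw$. There is thus a power series $\varphi$ such that
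\[
v'=\big(F-f\cosh(\tau/M_2)\big)\bar v_2-\varphi(\tau)\,\bar v_1
\]
lies in the lowest layer. Applying $\bar\pi_1$, which kills that layer, and using \eqref{eq:phi}, we find
\[
\varphi(M_1w)=\frac{fS\,(2M_1+1)}{4M_2^2}\,w+O(w^2).
\]
In particular $\varphi(0)=0$, so $v'\in\mathfrak mV$. Applying $\bar\pi_0$ gives
\[
\bar\pi_0(v')\big|_{w=0}=\frac f2\left(\frac{4M_1}{M_2^2}\,\frac{2S^2-M_2}{16}-\frac{(2M_1+1)M_0S^2}{4M_1M_2^2}\right)=\frac{f\,(S^2-M_1^2)}{8M_1M_2}\neq0 .
\]
Hence $v'$ generates the lowest layer, and $\bar v_0\in\mathfrak mV$. If $\lambda_0$ were retractable, the nested coefficient of the retraction would be a linear form on $V/\mathfrak mV$ that is non-zero on $\bar v_0$. This is impossible, and the proof of Theorem~\ref{thm:split} is complete.

\end{document}
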